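# Axiomatising the Full Language of Kleene Diagram Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piedeleu and Zanasi gave a finite theory of string diagrams that is complete for the diagrams representing finite-state automata. Their language also has generators for union and intersection, and they left its axiomatisation open. We settle this problem for every finite nonempty alphabet. The full language has no finite axiomatisation, even with auxiliary generators definable in monadic second-order logic. Nevertheless, one auxiliary generator, word reversal, yields a finite theory that is sound and complete for the full language (a one-letter alphabet must first be given a second letter). Without auxiliary generators, finitely many axioms and two axiom schemes suffice.

## 1. Introduction

The identities between regular expressions do not follow from any finite set of them [Red64, Con71]. Complete systems therefore use infinitely many equations [Kro91, BÉ93], or implications [Koz94]. Piedeleu and Zanasi [PZ23] showed that this obstacle depends on the syntax. When automata are written as string diagrams, a finite set of inequalities, called Kleene Diagram Algebra (KDA), derives every valid inclusion between them.

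Their derivations pass through a larger language. Besides the *black* generators from which automata are built, it has four *white* generators, for intersection, union and their units. The completeness theorem covers only diagrams without white generators. Three questions about the full language are left open in [PZ23]: how to axiomatise it, whether it is decidable, and which relations it denotes. Gu, Piedeleu and Zanasi [GPZ23] treated the empty alphabet. To our knowledge the axiomatisation problem has remained open for every other alphabet.

In this paper we answer all three questions. First, we give a **finite theory that is sound and complete for all diagrams** of the language (Theorem 3.3). Like KDA, it uses auxiliary syntax. For alphabets of at least two letters, this is a single generator, which reverses words. We also give a complete theory with no auxiliary syntax, which has two axiom schemes.

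Secondly, we show that **auxiliary syntax is necessary for finiteness** (Theorem 3.4). No finite sound theory in the original language is complete. This remains true after adding any generators that are recognisable by automata on infinite trees.

Finally, the relations denoted by diagrams are exactly the monotone sofic tree shifts (Proposition 4.5), and inclusion is decidable in doubly exponential time (Corollary 5.3).

Our completeness proof relies on two published results: the theorem of [GPZ23] for the empty alphabet, and the completeness of cartesian bicategories for conjunctive queries [BSS18]. Both are stated where they are used. Related systems exist for transducers and sofic shifts [C+25, BLM26], but they have infinitely many axioms. We compare them with ours in Section 7.

## 2. Syntax and semantics

**Syntax.** Fix a finite nonempty alphabet $\Sigma$. The category $\mathsf{Syn}$ of [PZ23] is the free strict symmetric monoidal category on two objects $\blacktriangleright,\blacktriangleleft$ and the generators below. We write $m$ for $\blacktriangleright^m$, and write diagrams as terms, with sequential composition $c;d$ and parallel composition $c\oplus d$. The last column gives the semantics, with left ports named $u$ and right ports named $v$.

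| | generator | type | constraint |
|---|---|---|---|
| black | $\mathsf{copy}$ | $1\to2$ | $u\le v_1$ and $u\le v_2$ |
| | $\mathsf{del}$ | $1\to0$ | none |
| | $\mathsf{merge}$ | $2\to1$ | $u_1\le v$ and $u_2\le v$ |
| | $\mathsf{new}$ | $0\to1$ | none |
| duality | $\mathsf{cup}$ | $0\to{\blacktriangleleft\blacktriangleright}$ | $v_1\le v_2$ |
| | $\mathsf{cap}$ | ${\blacktriangleleft\blacktriangleright}\to0$ | $u_2\le u_1$ |
| letters | $a\in\Sigma$ | $1\to1$ | $u\le\sigma_av$ |
| white | $\mathsf{and}$ | $2\to1$ | $u_1\wedge u_2\le v$ |
| | $\mathsf{top}$ | $0\to1$ | $\top\le v$ |
| | $\mathsf{or}$ | $1\to2$ | $u\le v_1\vee v_2$ |
| | $\mathsf{bot}$ | $1\to0$ | $u\le\bot$ |

An *automaton-diagram* is a diagram with no white generator. A *propositional* diagram uses only $\blacktriangleright$ wires and the eight black and white generators.

**Semantics.** It will be useful to interpret diagrams in a whole class of structures.

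**Definition 2.1.** A *$\Sigma$-algebra* is a Boolean algebra $B$ with a Boolean endomorphism $\sigma_a$ for each $a\in\Sigma$. The *language algebra* $\mathcal L$ is the powerset of $\Sigma^*$ with $\sigma_aK=\{w\mid wa\in K\}$.

A relation between posets is *monotone* if it is closed downwards in its left argument and upwards in its right argument. Monotone relations form a symmetric monoidal category whose identities are the order relations. Interpreting $\blacktriangleright$ by $(B,\le)$, $\blacktriangleleft$ by $(B,\ge)$, and the generators by the table gives a symmetric monoidal functor $[\![-]\!]_B$. We say that $B$ *satisfies* $c\le d$ if $[\![c]\!]_B\subseteq[\![d]\!]_B$.

In $\mathcal L$, the constraint $L\subseteq\sigma_aK$ means $La\subseteq K$. Thus $[\![-]\!]:=[\![-]\!]_{\mathcal L}$ is the semantics of [PZ23].

Concretely, a diagram $c$ determines finitely many *constraints*: those of its generators, and an inequality for each wire. The relation $[\![c]\!]_B$ consists of the values of the boundary variables that extend to a solution of these constraints in $B$.

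**Example 2.2.** The diagrams $\mathsf{cup}_\circ=\mathsf{top};\mathsf{or}$ and $\mathsf{cap}_\circ=\mathsf{and};\mathsf{bot}$ denote $v_1\vee v_2=\top$ and $u_1\wedge u_2=\bot$. They let us turn a letter around:
$$a^\dagger=(\mathsf{id}\oplus\mathsf{cup}_\circ);(\mathsf{id}\oplus a\oplus\mathsf{id});(\mathsf{cap}_\circ\oplus\mathsf{id}).$$
This diagram denotes $\neg v\le\sigma_a\neg u$, that is, $\sigma_au\le v$.

A *conjunctive formula* is built from atomic formulas, including equations, by finite conjunction and existential quantification. A *sequent* is a universally quantified implication between two conjunctive formulas. Let $\mathbf 2=\{\bot,\top\}$.

**Lemma 2.3.** *In the language of Boolean algebras:*

1. *A sequent true in $\mathbf 2$ is true in every Boolean algebra.*
2. *If a conjunctive formula defines a monotone relation $\mathbf 2^m\to\mathbf 2^n$, then some propositional diagram is equivalent to it in every Boolean algebra.*

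*Proof.* (1) Values and witnesses for the premise generate a finite subalgebra. This subalgebra is a power of $\mathbf 2$, and sequents are preserved by products.

(2) For each pair outside the relation, take the clause $\bigwedge_{i\in I}u_i\le\bigvee_{j\in J}v_j$, where $I$ lists its true inputs and $J$ its false outputs. By monotonicity, the relation is the conjunction of these clauses. White generators express each clause, and black generators form the conjunction. Part (1) extends the equivalence from $\mathbf 2$ to all Boolean algebras. ∎

**Remark 2.4.** Axiom (E9) of [PZ23] is the equation $\mathsf{top}=\mathsf{top};a$. Only its $\le$ half holds in $\mathcal L$, since $\Sigma^*a\ne\Sigma^*$. We do not use this axiom.

## 3. Inequational theory

A *theory* is a set of inequalities between diagrams of the same type. It *derives* the least preorder that contains it and is compatible with $;$ and $\oplus$. An equation abbreviates two inequalities.

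**Solvability axioms.** A *system* $E$ is a finite set of equations between terms built from variables, Boolean operations and the $\sigma_a$. Its variables are divided into *parameters* $x_1,\dots,x_k$ and *unknowns*. We explain how a single inequality can say that $E$ is always solvable.

Rewrite $E$ as a finite set of conditions $t_1\wedge\dots\wedge t_r=\bot$, where each $t_j$ is a string of $\sigma$'s applied to a variable or its complement. Build a diagram $[E]\colon0\to2k$ in four layers:

1. Take a $\mathsf{cup}_\circ$ for each variable $z$. Its outputs stand for $z$ and $\neg z$.
2. Use $\mathsf{copy}$ and $\mathsf{del}$ to supply a wire for each $t_j$. Also send a copy of both wires of each parameter to the right boundary.
3. Apply $a^\dagger$ for each occurrence of $\sigma_a$.
4. Combine the wires of each condition using $\mathsf{and}$ (or $\mathsf{top}$ if $r=0$), and end with $\mathsf{bot}$.

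Let $\mathrm{Sol}(E)$ be the inequality $\mathsf{cup}_\circ^{\oplus k}\le[E]$. Write $\iota x=(x,\neg x)$, extended componentwise to tuples, and note that
$$\iota x\le\iota y\iff x=y.\tag{3.1}$$

**Lemma 3.1.** *A $\Sigma$-algebra satisfies $\mathrm{Sol}(E)$ if and only if $E$ has a solution in it for all values of the parameters.*

*Proof.* The outputs $(z,z')$ of a $\mathsf{cup}_\circ$ satisfy $\neg z\le z'$. The later layers remain satisfied when their inputs decrease, so we may take $z'=\neg z$. Hence $[E]$ denotes the tuples lying above $\iota x$ for some $x$ at which $E$ is solvable. The left side denotes the tuples lying above $\iota x$ for some $x$. Now apply (3.1). ∎

A *polynomial map* on $B$ is a map given by Boolean expressions with constants from $B$. The *generic polynomial* in $t_1,\dots,t_r$ is $\bigvee_\mu(x_\mu\wedge\mu)$, where $\mu$ ranges over the $2^r$ minterms in the $t_j$ and the $x_\mu$ are fresh parameters. Each symbol $\Gamma$ below stands for a tuple of generic polynomials with its own parameters. By disjunctive normal form, a suitable choice of parameters turns $\Gamma$ into any given polynomial map.

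**Reversal.** Suppose that $\Sigma$ contains two distinct letters, called $0$ and $1$. Add a generator $\rho\colon1\to1$ and treat it formally as one more letter. In $\mathcal L$, which remains the powerset of $\Sigma^*$, let $\sigma_\rho K$ be the set of reversals of the words of $K$.

Put $\lambda_i=\sigma_\rho\sigma_i\sigma_\rho$. For words $u=u_1\cdots u_k$ and $v=v_1\cdots v_l$ over $\{0,1\}$, write
$$x[u|v]=\lambda_{u_k}\cdots\lambda_{u_1}\sigma_{v_1}\cdots\sigma_{v_l}x.$$
In $\mathcal L$ this is $\{w\mid uwv\in x\}$. Let $\alpha_i=00i$ and $\beta_i=11i$. The system $\mathrm{Net}$ has three $\Sigma$-indexed tuples of unknowns $e,y,z$, and for $i=0,1$ the equations
$$
\begin{aligned}
y[\varepsilon|\beta_i]&=\Gamma_i\big(e[\alpha_0|\varepsilon],\ y[\alpha_0|\varepsilon],\ y[\alpha_1|\varepsilon]\big),\\
z[\alpha_i|\varepsilon]&=\Gamma'_i\big(y[\varepsilon|\beta_0],\ z[\varepsilon|\beta_0],\ z[\varepsilon|\beta_1]\big).
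\end{aligned}\tag{Net}
$$

**The axioms.** For propositional reasoning we use the following result.

**Theorem 3.2** ([GPZ23, Section 3]). *There is a finite theory $\mathsf{SATA}$ on propositional diagrams that derives $c\le d$ if and only if $[\![c]\!]_{\mathbf 2}\subseteq[\![d]\!]_{\mathbf 2}$.*

Its axioms are bimonoid laws, adjunctions between black and white generators, a law removing trivial feedback, and the Frobenius laws for the white generators. Our theories are given in Figure 1, where $a$ ranges over $\Sigma$ and the labels A and E are those of [PZ23].

---

**The base theory $\mathsf{BDA}$** consists of $\mathsf{SATA}$, the snake equations (A1)–(A2) for $\mathsf{cup}$ and $\mathsf{cap}$, and
$$
\begin{array}{llll}
\text{(E6)}&a;\mathsf{copy}=\mathsf{copy};(a\oplus a)\qquad&\text{(E7)}&a;\mathsf{del}=\mathsf{del}\\
\text{(E12)}&a;\mathsf{or}=\mathsf{or};(a\oplus a)&\text{(E13)}&a;\mathsf{bot}=\mathsf{bot}.
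\end{array}
$$

**The theory $\mathsf{BDA}^\infty$** adds, for each $n\ge1$ and an $n$-tuple $y$ of unknowns,
$$
\begin{array}{ll}
(\mathrm{Fw}_n)&\mathrm{Sol}\big(\sigma_ay=\Gamma_a(y)\text{ for all }a\big)\\
(\mathrm{Bw}_n)&\mathrm{Sol}\big(y=\Gamma((\sigma_ay)_{a\in\Sigma})\big).
\end{array}
$$

**The finite theory $\mathsf{RDA}$** consists of $\mathsf{BDA}$ for the letters $\Sigma\cup\{\rho\}$, and
$$
\begin{array}{ll}
\text{(R1)}&\rho;\rho=\mathsf{id}\\
\text{(R2)}&a;\rho;i;\rho=\rho;i;\rho;a\qquad(i=0,1)\\
\text{(R3)}&\mathrm{Sol}(\sigma_0y=x_0,\ \sigma_1y=x_1)\\
\text{(R4)}&\mathrm{Sol}(\mathrm{Net},\ \sigma_ae_0=z_a\text{ for all }a)\\
\text{(R5)}&\mathrm{Sol}(\mathrm{Net},\ e_a=\sigma_az_a\text{ for all }a).
\end{array}
$$

*Figure 1. The three theories.*

---

- $(\mathrm{Fw}_n)$ says that a recursion with $n$ bits of state, running from a word to its extensions, has a solution. $(\mathrm{Bw}_n)$ says the same for the opposite direction. Neither asserts uniqueness.
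- (R1) says that $\sigma_\rho$ is an involution, and (R2) that $\lambda_i$ commutes with $\sigma_a$. In (R3), $x_0,x_1$ are parameters: any two elements can be packed into one.
- (R4) and (R5) are two fixed inequalities. They feed the output $z$ of a programmable network back into its input $e$, and will replace the two schemes.

When $\Sigma$ has one letter, $\mathsf{RDA}$ means the theory for a two-letter alphabet containing $\Sigma$. Our main results are as follows.

**Theorem 3.3 (Soundness and completeness).** *For any diagrams $c,d$ of $\mathsf{Syn}$ of the same type, the following are equivalent:*

1. *$[\![c]\!]\subseteq[\![d]\!]$;*
2. *$\mathsf{BDA}^\infty$ derives $c\le d$;*
3. *the finite theory $\mathsf{RDA}$ derives $c\le d$.*

Call a relation between languages *MSO-definable* if it is definable in the monadic second-order logic of the tree $\Sigma^*$ with successor maps $w\mapsto wa$.

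**Theorem 3.4 (No finite basis).** *No finite theory on $\mathsf{Syn}$ is sound and complete for $[\![-]\!]$. More generally, extend $\mathsf{Syn}$ by any generating morphisms interpreted as MSO-definable monotone relations. Then no finite sound theory on the extended syntax derives all valid inequalities of $\mathsf{Syn}$, even those of type $0\to0$.*

We check soundness now. Completeness is proved in Section 5, and Theorem 3.4 in Section 6.

**Proposition 3.5.** *Every $\Sigma$-algebra satisfies $\mathsf{BDA}$. The algebra $\mathcal L$ satisfies $\mathsf{BDA}^\infty$ and, if $|\Sigma|\ge2$, also $\mathsf{RDA}$.*

*Proof.* $\mathsf{SATA}$ holds by Lemma 2.3(1), and the snake equations by reflexivity and transitivity. The four E axioms say that $\sigma_a$ preserves $\wedge,\top,\vee,\bot$.

Regard a tuple of languages as a function on words. For $(\mathrm{Fw}_n)$, choose $y(\varepsilon)$ arbitrarily and define $y(wa)$ from $y(w)$. For $(\mathrm{Bw}_n)$, choose $y$ arbitrarily on words of length at least $k$, and compute its values on shorter words. This satisfies the equations at all words of length less than $k$. The equation at each word involves finitely many bits, so compactness gives a solution at all words.

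(R1) and (R2) are clear. For (R3), take $y=x_0\{0\}\cup x_1\{1\}$.

At a word $w$, the system Net specifies $y(w\beta_i)$ in terms of $e(\alpha_0w)$ and the $y(\alpha_jw)$. It specifies $z(\alpha_iw)$ in terms of $y(w\beta_0)$ and the $z(w\beta_j)$. No value is specified twice. All these words have the same length, and $\alpha_jw$ contains fewer occurrences of $1$ than $w\beta_i$.

Therefore, given $e$ on the words of one length, we can solve Net on the words of that length. We define $y$ in increasing order of the number of $1$'s, then $z$ in decreasing order, choosing unspecified values arbitrarily.

The additional equations of (R4) are $e_0(wa)=z_a(w)$, so we solve that system by increasing length. Those of (R5) are $e_a(w)=z_a(wa)$. We solve that system by decreasing length from an arbitrary bound, and use compactness as before. ∎

## 4. Encoding formulas and tree shifts

This section shows that derivability over $\mathsf{BDA}$ coincides with consequence in $\Sigma$-algebras. The difficulty is that a wire expresses an inequality, whereas logical reasoning needs equality. By (3.1), two wires carrying $x$ and $\neg x$ can express equality. Such pairs are used in [GPZ23] to encode satisfiability problems. Here we use them to encode derivations.

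### 4.1. From formulas to string diagrams

Take a relation symbol $R_g\colon m\to n$ for each black generator, white generator or letter $g\colon m\to n$, and a symbol $R_{\mathsf{id}}\colon1\to1$. A $\Sigma$-algebra is a relational structure, with $R_g$ interpreted by $[\![g]\!]_B$.

A *query* is a term built by $;$ and $\oplus$ from these symbols and the *structural constants*. These constants are the empty diagram, equality $\mathsf{eq}\colon1\to1$, the swap, the diagonal $\Delta\colon1\to2$, the total relation $!\colon1\to0$, and the converses of the last two. Queries denote ordinary relations, which need not be monotone.

**Theorem 4.1** ([BSS18]). *Queries and conjunctive formulas have the same expressive power. An inclusion of queries holds in all relational structures if and only if it follows from the laws of cartesian bicategories of relations.*

These laws, due to Carboni and Walters [CW87], consist of the symmetric monoidal laws, finitely many inequalities involving only structural constants, and, for each symbol $R\colon m\to n$,
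$$R;\Delta_n\le\Delta_m;(R\oplus R),\qquad R;{!_n}\le{!_m}.\tag{4.1}$$

For $R\subseteq B^m\times B^n$, define the monotone relation
$$R^\sharp=\{(u,v)\in B^{2m}\times B^{2n}\mid u\le\iota x\text{ and }\iota y\le v\text{ for some }(x,y)\in R\}.$$
This operation preserves inclusions and products. By (3.1) it also preserves composition.

Lemma 2.3(2) provides propositional diagrams $\mathsf{enc}\colon1\to2$ and $\mathsf{dec}\colon2\to1$ denoting, respectively,
$$\exists x\,(u\le x\text{ and }\iota x\le v),\qquad\exists x\,(u\le\iota x\text{ and }x\le v).$$
It also provides a propositional diagram denoting $k^\sharp$ for each structural constant $k$. For $g\colon m\to n$, set
$$R_g^\sharp=\mathsf{dec}^{\oplus m};g;\mathsf{enc}^{\oplus n}.$$
Extending through $;$ and $\oplus$, we obtain a diagram $t^\sharp$ for every query $t$. By induction, if $t$ denotes $R$ in $B$, then $t^\sharp$ denotes $R^\sharp$.

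**Lemma 4.2.** *$\mathsf{BDA}$ derives $s^\sharp\le t^\sharp$ in each of these cases:*

1. *$s,t$ contain no letter symbol $R_a$, and $s\subseteq t$ holds in $\mathbf 2$;*
2. *$s\subseteq t$ holds in all relational structures.*

*Proof.* Case (1) follows from Theorem 3.2.

For (2), we check the laws of Theorem 4.1. Associativity and interchange hold in $\mathsf{Syn}$, and the empty query translates to a diagram provably equal to the empty diagram. The identity laws and the naturality of the swap need only be checked on symbols and constants. All instances without letters are covered by (1).

It remains to consider $R_a^\sharp=\mathsf{dec};a;\mathsf{enc}$. Theorem 3.2 gives
$$\mathsf{eq}^\sharp;\mathsf{dec}=\mathsf{dec},\qquad\mathsf{enc};\mathsf{eq}^\sharp=\mathsf{enc},\qquad\mathsf{swap}^\sharp=(\mathsf{eq}^\sharp\oplus\mathsf{eq}^\sharp);\mathsf{swap}.$$
Together with the idempotence of $\mathsf{eq}^\sharp$, these yield the identity and naturality laws. For (4.1), we have
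$$
\begin{aligned}
\mathsf{dec};a;\mathsf{enc};\Delta^\sharp
&\le\mathsf{dec};a;\mathsf{copy};\mathsf{enc}^{\oplus2}
=\mathsf{dec};\mathsf{copy};(a;\mathsf{enc})^{\oplus2}
=\Delta^\sharp;(\mathsf{dec};a;\mathsf{enc})^{\oplus2},\\
\mathsf{dec};a;\mathsf{enc};{!^\sharp}
&=\mathsf{dec};a;\mathsf{del}=\mathsf{dec};\mathsf{del}={!^\sharp}.
\end{aligned}
$$
The middle steps are (E6) and (E7). The other steps rewrite a propositional subdiagram by Theorem 3.2. ∎

### 4.2. From theories to algebras

**Theorem 4.3 (Algebraic completeness).** *Let $T$ be any theory. Then $\mathsf{BDA}+T$ derives $c\le d$ if and only if every $\Sigma$-algebra satisfying $T$ satisfies $c\le d$.*

*Proof.* The forward implication follows from Proposition 3.5. We prove the converse in four steps.

*Step 1: removing $\blacktriangleleft$.* By Theorem 3.2, $\mathsf{cup}_\circ$ and $\mathsf{cap}_\circ$ satisfy the snake equations. Thus $\blacktriangleright$ and $\blacktriangleleft$ are both duals of $\blacktriangleright$. By uniqueness of duals, there is a provable isomorphism ${\blacktriangleleft}\cong{\blacktriangleright}$ carrying $\mathsf{cup},\mathsf{cap}$ to $\mathsf{cup}_\circ,\mathsf{cap}_\circ$. Semantically, it is complementation. Transporting along it, we may assume that $c$, $d$ and $T$ use only $\blacktriangleright$.

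*Step 2: a theory of sequents.* Let $\Theta$ be the set of inclusions $s\subseteq t$ of queries such that $\mathsf{BDA}+T$ derives $s^\sharp\le t^\sharp$. It is transitive, is compatible with $;$ and $\oplus$, and contains all logically valid inclusions by Lemma 4.2. We may therefore regard it as a set of sequents. It is closed under substituting variables for variables, conjoining a formula to both sides, and existentially quantifying both sides, since these operations are given by query contexts.

We claim that $\Theta$ contains every sequent $\varphi(\vec x)\Rightarrow\psi(\vec x)$ true in all its models. This is the usual chase argument [BV84]. Write $\varphi$ as $\exists\vec z\,A_0$, with $A_0$ a conjunction of atoms. Whenever $A_i$ logically implies an instance of the premise of a sequent of $\Theta$, in the variables introduced so far, we may form $A_{i+1}$ by adding the atoms of its conclusion, with fresh witnesses. Since $\Theta$ is countable, we can schedule these steps so that every available step is eventually taken.

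By induction, $\Theta$ contains $\varphi\Rightarrow\exists\vec z_i\,A_i$, where $\vec z_i$ lists the variables other than $\vec x$. The variables and atoms of $\bigcup_iA_i$, modulo its equations, form a model of $\Theta$ in which $\varphi(\vec x)$ holds. So $\psi(\vec x)$ holds there too. This depends on finitely many atoms, so some $A_i$ logically implies $\psi$. The claim follows.

*Step 3: diagrams as queries.* Given a term for a diagram $f\colon m\to n$, form a query $\hat f$ by replacing each generator $g$ by $R_g$, each identity wire by $R_{\mathsf{id}}$, and each swap by $(R_{\mathsf{id}}\oplus R_{\mathsf{id}});\mathsf{swap}$. Theorem 3.2 gives $\mathsf{enc};\mathsf{dec}=\mathsf{id}$. By induction we derive
$$\hat f^\sharp=\mathsf{dec}^{\oplus m};f;\mathsf{enc}^{\oplus n},\qquad\text{and hence}\qquad f=\mathsf{enc}^{\oplus m};\hat f^\sharp;\mathsf{dec}^{\oplus n}.$$
So $f\le f'$ is derivable if and only if $\hat f\subseteq\hat f'$ belongs to $\Theta$.

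*Step 4: the models of $\Theta$.* Let $M$ be a model. Define $z=x\wedge y$ to mean $R_{\mathsf{copy}}(z,x,y)$ and $R_{\mathsf{and}}(x,y,z)$. Define joins dually, and define $\top,\bot$ by $R_{\mathsf{top}},R_{\mathsf{bot}}$. Define $y=\neg x$ by $x\wedge y=\bot$ and $x\vee y=\top$.

These operations are total and single-valued, they satisfy the Boolean laws, and each $R_g$ other than a letter has its intended meaning. Indeed, each of these assertions is a letter-free sequent true in $\mathbf 2$, and so belongs to $\Theta$ by Lemma 4.2(1).

By Step 3, $M$ satisfies the translation of every derivable inequality. The equation $\mathsf{id};a;\mathsf{id}=a$ shows that $R_a$ is monotone. Fix $y\in M$. By (E7), $R_a(\top,y\vee\neg y)$ holds. By (E12), there are $x_1,x_2$ with
$$x_1\vee x_2=\top,\qquad R_a(x_1,y),\qquad R_a(x_2,\neg y).$$
If $R_a(x,y)$, then (E6) gives $R_a(x\wedge x_2,\bot)$. By (E13), $x\wedge x_2=\bot$, so $x\le x_1$. Thus $R_a(x,y)$ is equivalent to $x\le x_1$, and we put $\sigma_ay=x_1$. The four E axioms now say that $\sigma_a$ is a Boolean endomorphism.

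So $M$ is a $\Sigma$-algebra in which $\hat f$ denotes $[\![f]\!]_M$, and it satisfies $T$. By hypothesis it satisfies $\hat c\subseteq\hat d$. Step 2 puts this inclusion in $\Theta$, and Step 3 gives a derivation of $c\le d$. ∎

### 4.3. From string diagrams to tree shifts

By Stone duality, every $\Sigma$-algebra $B$ is the algebra of clopen sets of a space $X$, with $\sigma_a$ the inverse image under a continuous map $\xi\mapsto\xi a$. For $\mathcal L$ we may simply take the discrete space $X=\Sigma^*$.

A *colouring* is a locally constant map from $X$ to a finite set. Elements of $B^k$ correspond to colourings by $\mathbf 2^k$. Polynomial maps $B^r\to B^n$ correspond to colourings by functions $\mathbf 2^r\to\mathbf 2^n$.

The *graph* $P$ of a diagram $c$ is defined from its constraints. Its vertices are the valuations $p$ of the variables in $\mathbf 2$ that satisfy all constraints not coming from letters. There is an edge $p\xrightarrow{a}p'$ if $p(u)\le p'(v)$ for every constraint $u\le\sigma_av$. The *label* $\ell(p)$ is the restriction of $p$ to the boundary variables. A *run* is a colouring $r\colon X\to P$ with $r(\xi)\xrightarrow{a}r(\xi a)$ for all $\xi$ and $a$.

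**Lemma 4.4.** *In every $\Sigma$-algebra, $[\![c]\!]_B=\{\ell\circ r\mid r\text{ is a run in }P\}$.*

*Proof.* Inclusions of clopen sets can be checked pointwise, so runs are exactly the solutions of the constraints. ∎

A *tree shift of finite type* is the set of labellings of $\Sigma^*$ by a finite set that avoid finitely many finite patterns at every node. A *sofic tree shift* is the image of such a set under a map on labels; see [CCFŠ13].

**Proposition 4.5 (Expressiveness).** *A relation between tuples of languages is denoted by a diagram of $\mathsf{Syn}$ if and only if it is monotone and is a sofic tree shift.*

*Proof.* Necessity follows from Lemma 4.4. Conversely, by complementing coordinates we may assume that the type is $m\to n$. Encode labels by bit vectors. Forbidden patterns and the map on labels are then expressed by a system of equations. The Boolean operations are definable by queries, and $x=\sigma_ay$ is equivalent to the conjunction of $R_a(x,y)$ and $R_a(\neg x,\neg y)$. So some query $t$ denotes the relation. The diagram $\mathsf{enc}^{\oplus m};t^\sharp;\mathsf{dec}^{\oplus n}$ denotes its monotone closure, which is the relation itself. ∎

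## 5. Completeness and reversal

By Theorem 4.3, it suffices to show that an inclusion valid in $\mathcal L$ is valid in every algebra satisfying our axioms. The argument has three parts.

- Section 5.1 restates the two schemes in terms of colourings.
- Section 5.2 uses them to turn a run of one diagram into a run of another. A backward recursion computes sets of usable vertices, and a forward recursion chooses from these sets.
- Section 5.3 derives both schemes from the finite theory.

### 5.1. Recursion on colourings

**Lemma 5.1.** *Let $B$ satisfy all $(\mathrm{Fw}_n)$ and $(\mathrm{Bw}_n)$. Let $\xi\mapsto D_\xi$ be a colouring by nonempty subsets of a finite set $D$.*

1. *For every colouring by functions $g_\xi\colon\prod_aD_{\xi a}\to D_\xi$, there is a colouring $s$ with $s(\xi)\in D_\xi$ and $s(\xi)=g_\xi((s(\xi a))_a)$.*
2. *For every colouring by functions $f_\xi\colon D_\xi\to\prod_aD_{\xi a}$, there is a colouring $s$ with $s(\xi)\in D_\xi$ and $(s(\xi a))_a=f_\xi(s(\xi))$.*

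*Proof.* Embed $D$ in some $\mathbf 2^n$. Choose retractions $\pi_\xi\colon\mathbf 2^n\to D_\xi$ depending only on the set $D_\xi$.

For (1), use $(\mathrm{Bw}_n)$ to solve $s(\xi)=g_\xi((\pi_{\xi a}s(\xi a))_a)$. Then $s(\xi)\in D_\xi$ everywhere, so the retractions have no effect.

For (2), use $(\mathrm{Fw}_n)$ to solve $(t(\xi a))_a=f_\xi(\pi_\xi t(\xi))$, and put $s(\xi)=\pi_\xi t(\xi)$. Since $t(\xi a)\in D_{\xi a}$, we have $s(\xi a)=t(\xi a)$. ∎

### 5.2. The subset construction

We adapt the co-deterministic subset construction for sofic tree shifts [CCFŠ13] so that it applies in any algebra satisfying the two schemes.

Let $P,Q$ be the graphs of diagrams $c,d$ of the same type. A run never visits a vertex that lacks an $a$-successor for some $a$. Repeatedly deleting such vertices from $P$ therefore leaves its runs unchanged, in every algebra. We assume this has been done. Every finite path in $P$ then extends to a run on $\Sigma^*$ that starts at the first vertex of the path.

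For $p\in P$ and a family $\vec S=(S_a)_{a\in\Sigma}$ of subsets of $Q$, let
$$\mathrm{pre}_p(\vec S)=\{q\in Q\mid\ell(q)=\ell(p),\text{ and }q\text{ has an }a\text{-successor in }S_a\text{ for every }a\}.$$
Let $W$ be the least set of pairs $(p,S)$ such that:

- $(p,Q)\in W$ for every $p\in P$;
- if $p\xrightarrow{a}p_a$ and $(p_a,S_a)\in W$ for every $a$, then $(p,\mathrm{pre}_p(\vec S))\in W$.

**Lemma 5.2.** *The following are equivalent:*

1. *$[\![c]\!]\subseteq[\![d]\!]$;*
2. *$W$ contains no pair $(p,\varnothing)$;*
3. *every $\Sigma$-algebra satisfying all $(\mathrm{Fw}_n)$ and $(\mathrm{Bw}_n)$ satisfies $c\le d$.*

*Proof.* (1)⇒(2). We show by induction that each $(p,S)\in W$ has a *witness*: a run $r\colon\Sigma^*\to P$ with $r(\varepsilon)=p$, such that every run $r'\colon\Sigma^*\to Q$ with the same labels has $r'(\varepsilon)\in S$.

For $(p,Q)$, take any run starting at $p$. For the inductive step, let $r_a$ witness $(p_a,S_a)$, and put $r(\varepsilon)=p$ and $r(aw)=r_a(w)$. If $r'$ has the same labels as $r$, then $w\mapsto r'(aw)$ has the same labels as $r_a$. Hence $r'(a)\in S_a$ for every $a$, and $r'(\varepsilon)\in\mathrm{pre}_p(\vec S)$.

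By Lemma 4.4, a witness for $(p,\varnothing)$ would contradict (1).

(2)⇒(3). Let $r\colon X\to P$ be a run, and put $W_\xi=\{S\mid(r(\xi),S)\in W\}$. Each $W_\xi$ is nonempty, and $\mathrm{pre}_{r(\xi)}$ maps $\prod_aW_{\xi a}$ into $W_\xi$. Lemma 5.1(1) gives a colouring $S$ with
$$S(\xi)\in W_\xi,\qquad S(\xi)=\mathrm{pre}_{r(\xi)}\big((S(\xi a))_a\big).$$
By (2), each $S(\xi)$ is nonempty. Fix a linear order on $Q$. For $q\in S(\xi)$, let $f_\xi(q)_a$ be the first $a$-successor of $q$ in $S(\xi a)$. Lemma 5.1(2) gives a run $r'\colon X\to Q$ with $r'(\xi)\in S(\xi)$. By the definition of $\mathrm{pre}$, it has the same labels as $r$. Now apply Lemma 4.4.

(3)⇒(1) follows from Proposition 3.5. ∎

**Corollary 5.3.** *For fixed $\Sigma$, inclusion of diagrams is decidable in doubly exponential time.*

*Proof.* The graphs have exponential size, and $W$ can be computed by iteration in time polynomial in $|P|\,2^{|Q|}$. ∎

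When the right-hand diagram is an automaton-diagram, neither the schemes nor reversal are needed.

**Proposition 5.4.** *If $c$ is any diagram, $d$ is an automaton-diagram, and $[\![c]\!]\subseteq[\![d]\!]$, then the finite theory $\mathsf{BDA}$ derives $c\le d$.*

*Proof.* Every constraint of $d$ has the form $u\le v$ or $u\le\sigma_av$. Consider pairs of a vertex of $P$ and a variable of $d$. Allow a step from $(p,u)$ to $(p,v)$ for each constraint $u\le v$. Allow a step from $(p,u)$ to $(p',v)$ for each constraint $u\le\sigma_av$ and edge $p\xrightarrow{a}p'$. Call $(p,u)$ *initial* if $u$ is a boundary variable true in $\ell(p)$.

Let $h(p)$ be the valuation making $v$ true exactly when $(p,v)$ is reachable from an initial pair. Then $h$ maps $P$ to $Q$ and preserves edges.

It also preserves labels. A boundary variable true in $\ell(p)$ is true in $h(p)$ by definition. Conversely, suppose $(p,v)$ is reachable and $v$ is a boundary variable. Extend the underlying path of $P$ to a run on $\Sigma^*$. By hypothesis, some run in $Q$ has the same labels. Its constraints force $v$ to be true at the end of the path, so $v$ is true in $\ell(p)$.

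Composing runs with $h$ shows that every $\Sigma$-algebra satisfies $c\le d$. Apply Theorem 4.3. ∎

### 5.3. Programming the network

In this subsection $|\Sigma|\ge2$, and $B$ is a $(\Sigma\cup\{\rho\})$-algebra satisfying (R1)–(R3). Each map $x\mapsto x[u|v]$ is a Boolean endomorphism. By (R2),
$$x[u|v][u'|v']=x[uu'|v'v],\qquad\sigma_a(x[u|\varepsilon])=(\sigma_ax)[u|\varepsilon]\quad(a\in\Sigma).\tag{5.1}$$

**Lemma 5.5 (Packing).** *Let $U\subseteq\{0,1\}^*$ be finite and prefix-free, and choose a length $n_u$ for each $u\in U$. Given elements $b_{u,v}\in B$ for $u\in U$ and $v\in\{0,1\}^{n_u}$, there is $x\in B$ with $x[u|v]=b_{u,v}$ for all these pairs.*

*Proof.* By (R3) and induction on $n_u$, there is $x_u$ with $x_u[\varepsilon|v]=b_{u,v}$ for all $v$. By (R1), the statement (R3) also holds with $\lambda_i$ in place of $\sigma_i$. Induction on the longest word of $U$ then gives $x$ with $x[u|\varepsilon]=x_u$ for all $u\in U$. ∎

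The next lemma says that the fixed system Net can compute any polynomial map, with any number of arguments. Moving blocks between the two ends of a word produces two butterfly networks placed back to back, as in the switching networks of Beneš [Ben65]. We use the first to compute minterms and the second to take their joins.

**Lemma 5.6 (Universality).** *Let $F_1,\dots,F_n\colon(B^\Sigma)^n\to B^\Sigma$ be polynomial maps. There are words $w_1,\dots,w_n$ over $\{0,1\}$ and values for the parameters of $\mathrm{Net}$ such that every solution satisfies*
$$z[w_l|\varepsilon]=F_l\big(e[w_1|\varepsilon],\dots,e[w_n|\varepsilon]\big)\qquad(1\le l\le n).$$

*Proof.* Put $h=n|\Sigma|\ge2$. Let $\alpha,\beta$ be the homomorphisms on binary words given by $i\mapsto\alpha_i$ and $i\mapsto\beta_i$. Write
$$x\langle u,v\rangle=x[\alpha(u)1\,|\,\beta(v)].$$
For $|u|+|v|=2h-1$, apply the endomorphism $x\mapsto x\langle u,v\rangle$ to Net. By (5.1), we obtain
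$$
\begin{aligned}
y\langle u,vi\rangle&=\Gamma_{i,u,v}\big(e\langle0u,v\rangle,\ y\langle0u,v\rangle,\ y\langle1u,v\rangle\big),\\
z\langle iu,v\rangle&=\Gamma'_{i,u,v}\big(y\langle u,v0\rangle,\ z\langle u,v0\rangle,\ z\langle u,v1\rangle\big).
\end{aligned}\tag{5.2}
$$
The coefficients of these polynomial maps are the elements $x\langle u,v\rangle$, where $x$ ranges over the parameters of $\Gamma_i$ or $\Gamma'_i$. The words $\alpha(u)1$ form a prefix-free set, because each block $\alpha_i$ begins with $0$. The length of $\beta(v)$ is determined by $u$. By Lemma 5.5, all the polynomial maps in (5.2) can therefore be prescribed independently.

Choose distinct $k_1,\dots,k_n\in\{0,1\}^h$, and put $w_l=\alpha(0^hk_l)1$. A tuple $\vec s=(s_1,\dots,s_n)\in(B^\Sigma)^n$ has $h$ entries. Index its minterms as $\mu_v(\vec s)$, for $v\in\{0,1\}^h$. For $u,v\in\{0,1\}^h$, we define a polynomial $m_{u,v}\colon B^\Sigma\to B$ and a constant $c_{u,v}\in B^\Sigma$.

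For $u=k_l$, let $m_{u,v}(s_l)$ be the meet of the literals of $\mu_v$ that involve $s_l$. Choose the $c_{k_l,v}$ by disjunctive normal form, so that
$$F_l(\vec s)=\bigvee_v\big(c_{k_l,v}\wedge\mu_v(\vec s)\big).$$
For every other $u$, put $m_{u,v}=\top$ and $c_{u,v}=\bot$. Here and below, an element of $B$ is identified with the constant tuple in $B^\Sigma$.

Prescribe (5.2) as follows:
$$
y\langle u,vi\rangle=
\begin{cases}
e\langle0u,v\rangle&|v|=0,\\
y\langle0u,v\rangle&0<|v|<h-1,\\
m_{u,vi}(y\langle0u,v\rangle)&|v|=h-1,\\
y\langle0u,v\rangle\wedge y\langle1u,v\rangle&|v|\ge h,
\end{cases}
$$
$$
z\langle iu,v\rangle=
\begin{cases}
y\langle u,v0\rangle&|u|=0,\\
z\langle u,v0\rangle&0<|u|<h-1,\\
c_{iu,v}\wedge z\langle u,v0\rangle&|u|=h-1,\\
z\langle u,v0\rangle\vee z\langle u,v1\rangle&|u|\ge h.
\end{cases}
$$

Take any solution, and put $s_l=e[w_l|\varepsilon]=e\langle0^hk_l,\varepsilon\rangle$. From now on $u,v$ range over words of length $h$. The first three cases for $y$ give
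$$y\langle u,v\rangle=m_{u,v}(e\langle0^hu,\varepsilon\rangle).$$
Applying the fourth case $h$ times gives
$$y\langle\varepsilon,v0^h\rangle=\bigwedge_uy\langle u,v\rangle=\mu_v(\vec s).$$
The first three cases for $z$ then give $z\langle u,v\rangle=c_{u,v}\wedge\mu_v(\vec s)$. Applying the fourth case $h$ times gives
$$z\langle0^hu,\varepsilon\rangle=\bigvee_v\big(c_{u,v}\wedge\mu_v(\vec s)\big).$$
For $u=k_l$, this is the required equation. ∎

**Proposition 5.7.** *An algebra satisfying* (R1)–(R5) *satisfies $(\mathrm{Fw}_n)$ and $(\mathrm{Bw}_n)$ over $\Sigma$ for every $n$.*

*Proof.* For $(\mathrm{Fw}_n)$, we must solve $\sigma_at_l=f_{a,l}(t_1,\dots,t_n)$ for given polynomials $f_{a,l}$. Apply Lemma 5.6 with
$$F_l(\vec s)_a=f_{a,l}\big((s_1)_0,\dots,(s_n)_0\big).$$
Take the solution supplied by (R4), and put $t_l=e_0[w_l|\varepsilon]$. By (5.1),
$$\sigma_at_l=(\sigma_ae_0)[w_l|\varepsilon]=z_a[w_l|\varepsilon]=f_{a,l}(t_1,\dots,t_n).$$

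For $(\mathrm{Bw}_n)$, we must solve $t_l=g_l\big((\sigma_at_1)_a,\dots,(\sigma_at_n)_a\big)$ for given polynomials $g_l$. Apply Lemma 5.6 with $F_l(\vec s)_a=g_l(\vec s)$ for every $a$. In the solution supplied by (R5), the element $t_l=z_a[w_l|\varepsilon]$ does not depend on $a$. By (5.1), $e_a[w_l|\varepsilon]=\sigma_at_l$. Substituting this into the conclusion of Lemma 5.6 gives the required equations. ∎

### 5.4. Completeness

*Proof of Theorem 3.3.* The equivalence of (1) and (2) follows from Lemma 5.2 and Theorem 4.3.

Suppose $|\Sigma|\ge2$. Proposition 3.5 gives (3)⇒(1). Conversely, assume (1). By Proposition 5.7 and Lemma 5.2, every $(\Sigma\cup\{\rho\})$-algebra satisfying (R1)–(R5) satisfies $c\le d$. Theorem 4.3, applied to the alphabet $\Sigma\cup\{\rho\}$, gives (3).

Finally, suppose $\Sigma=\{0\}$. The set $\{0,1\}^*$ is the disjoint union of the rays $w0^*$, where $w$ does not end in $0$. Its powerset, regarded as a $\{0\}$-algebra, is therefore a nonempty power of the one-letter language algebra. Diagrams are interpreted componentwise in a power. So (1) holds over $\{0\}$ exactly when it holds over $\{0,1\}$, and the previous case applies. ∎

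## 6. Limits of finite axiomatisation

### 6.1. Auxiliary generators are necessary

As in the classical arguments for regular expressions [Red64, Con71], the obstruction comes from large primes. Here it is the *existence* of a counter modulo a prime that finitely many axioms fail to guarantee.

Fix $a\in\Sigma$ and a prime $p$. Let $\mathcal B_p$ consist of the languages $L$ for which there are $n\ge0$ and $m\ge1$, with $p\nmid m$, such that
$$a^nw\in L\iff a^{n+m}w\in L\qquad\text{for all }w\in\Sigma^*.\tag{6.1}$$
Finitely many such languages admit common values of $n$ and $m$, by taking the maximum and the product. Condition (6.1) is preserved by Boolean operations and by every $\sigma_b$. So $\mathcal B_p$ is a subalgebra of $\mathcal L$.

Consider an extension of $\mathsf{Syn}$ as in Theorem 3.4. Interpret each new generator over $\mathcal B_p$ by restricting its relation. We write $[\![d]\!]|_p$ for the set of tuples in $[\![d]\!]$ whose entries lie in $\mathcal B_p$. Clearly $[\![d]\!]_{\mathcal B_p}\subseteq[\![d]\!]|_p$.

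**Lemma 6.1.** *For every diagram $d$ of the extended syntax, $[\![d]\!]_{\mathcal B_p}=[\![d]\!]|_p$ for all sufficiently large primes $p$.*

*Proof.* The solutions of the constraints of $d$, including the values of internal variables, form an MSO-definable set of labelled trees. By Rabin's theorem [Rab69, Tho97], a nondeterministic parity tree automaton recognises this set. A run of this automaton is accepting when the greatest priority occurring infinitely often on each branch is even. Let $k$ be its number of states. (If there are no new generators, the graph of $d$ serves, with all priorities zero.)

Let $p>k$, and take a tuple in $[\![d]\!]|_p$, with common values $n,m$ in (6.1). Extend it to a solution, and choose an accepting run. For $i\ge0$, let *block $i$* be the set of words having the prefix $a^{n+im}$ but not $a^{n+(i+1)m}$. By (6.1), all blocks carry the same values of the boundary variables.

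Regard block $i$ as an edge from the state at $a^{n+im}$ to the state at $a^{n+(i+1)m}$. Its weight is the greatest priority on its intersection with $a^*$. The weighted edges occurring infinitely often form a strongly connected graph whose greatest weight is even. Closing an edge of that weight by a shortest path gives a cycle of length $j\le k$.

Keep the original solution and run up to a block boundary carrying a state of this cycle. From there, repeat forever a sequence of $j$ blocks realising the cycle. The result is again a run. It is accepting on the branch $a^\omega$ by the choice of the cycle. Every other branch eventually lies in a copy of a subtree of the original run, so it is accepting too.

We have obtained a solution with the same boundary values. All its variables satisfy (6.1) with period $jm$, and $p\nmid jm$. Hence it is a solution in $\mathcal B_p$. ∎

*Proof of Theorem 3.4.* Let $T$ be a finite sound theory. Choose $p$ large enough for Lemma 6.1 to apply to the right side of each axiom $c\le d$ of $T$. Then
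$$[\![c]\!]_{\mathcal B_p}\subseteq[\![c]\!]|_p\subseteq[\![d]\!]|_p=[\![d]\!]_{\mathcal B_p}.$$
So $\mathcal B_p$ satisfies $T$, and hence everything derivable from $T$.

Let $C_p$ be the system with no parameters and with unknowns $y_i$, for $i\in\mathbb Z/p$, given by
$$\bigvee_iy_i=\top,\qquad y_i\wedge y_j=\bot\quad(i\ne j),\qquad y_i=\sigma_ay_{i+1}.$$
Classifying words by their length modulo $p$ solves it in $\mathcal L$. In any solution, $a^n$ and $a^{n+m}$ belong to the same $y_i$ only if $p\mid m$. So there is no solution in $\mathcal B_p$. By Lemma 3.1, $\mathrm{Sol}(C_p)$ is a valid inequality of $\mathsf{Syn}$, of type $0\to0$, that $T$ does not derive. ∎

### 6.2. Reversal must remain auxiliary

One might ask next for a theory that is also complete for diagrams containing $\rho$. No effective theory can achieve this.

**Proposition 6.2.** *If $|\Sigma|\ge2$, the valid inequalities between diagrams with $\rho$ are not recursively enumerable.*

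*Proof.* Given a finite set of Wang tiles, form a system with no parameters and an unknown $y_\tau$ for each tile. Require these unknowns to partition $\top$. Add $y_\tau\wedge\lambda_0y_{\tau'}=\bot$ whenever $\tau'$ cannot lie immediately to the right of $\tau$. Add $y_\tau\wedge\sigma_1y_{\tau'}=\bot$ whenever it cannot lie immediately above $\tau$.

Every word is uniquely of the form $0^iw1^j$, where $w$ neither begins with $0$ nor ends with $1$. A solution in $\mathcal L$ is therefore a tiling of the quadrant for each such $w$. By compactness, a solution exists exactly when the tiles tile the plane. This property is undecidable [Ber66] and its complement is recursively enumerable, so it is not recursively enumerable. Now apply Lemma 3.1. ∎

## 7. Discussion

We have extended the completeness theorem of [PZ23] from automata-diagrams to their whole language, keeping the theory finite. The extension requires auxiliary syntax beyond monadic second-order logic. In particular, correcting (E9) and adding the Frobenius laws to KDA does not give a complete theory over any nonempty alphabet, in contrast with the empty-alphabet result of [GPZ23].

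The closest diagrammatic work is that of Carette, de Visme, Ducros, Lutfalla and Moutot [C+25], who axiomatise transducers on finite and bi-infinite words. Their syntax has a generator for every finite relation and a primitive feedback operation, and completeness uses a simulation rule with premises. Bojańczyk, Lewandowski and Michno [BLM26] axiomatise rational functions without implications, using finitely many families of equations indexed by types. Our semantics is different from both, and $\mathsf{RDA}$ is a finite set of individual inequalities.

Logicians have also studied the powerset of a tree as a Boolean algebra with operators. Ghilardi and van Gool [GvG16] describe monadic second-order logic as a model companion of temporal logic. Das and Riba [DR19] study its axiomatisation on infinite trees, using schemes. Lemma 5.2 shows that, for the sequents expressed by diagrams, the existence of forward and backward recursions is enough.

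Decidability alone is less surprising than completeness. Given Lemma 4.4, it follows from Rabin's theorem, or from the decision procedure for sofic tree shifts in [CCFŠ13]. Baader and Okhotin [BO13] had already connected language equations with one-sided concatenation to tree automata. We do not prove a lower bound matching Corollary 5.3.

That auxiliary symbols can make a theory finite is an old theme in first-order logic [CV58]. The general constructions encode syntax using new predicates. Here the auxiliary symbol is a standard operation on languages, and derivations stay within diagram rewriting.

Two questions remain. The axioms (R4) and (R5) are large diagrams, and it would be useful to replace them with smaller ones. For a one-letter alphabet, where reversal is trivial, we added a second letter, and we do not know a natural operation on unary languages that would serve instead.

## References

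- **[BO13]** F. Baader and A. Okhotin. On language equations with one-sided concatenation. *Fundamenta Informaticae* 126(1), 2013.
- **[BV84]** C. Beeri and M. Y. Vardi. A proof procedure for data dependencies. *Journal of the ACM* 31(4), 1984.
- **[Ben65]** V. E. Beneš. *Mathematical Theory of Connecting Networks and Telephone Traffic*. Academic Press, 1965.
- **[Ber66]** R. Berger. The undecidability of the domino problem. *Memoirs of the AMS* 66, 1966.
- **[BÉ93]** S. L. Bloom and Z. Ésik. Equational axioms for regular sets. *Mathematical Structures in Computer Science* 3(1), 1993.
- **[BLM26]** M. Bojańczyk, K. Lewandowski and K. Michno. The equational theory of rational string-to-string functions. arXiv:2611.34324, 2026.
- **[BSS18]** F. Bonchi, J. Seeber and P. Sobociński. Graphical conjunctive queries. *CSL*, 2018. arXiv:1804.07626.
- **[CW87]** A. Carboni and R. F. C. Walters. Cartesian bicategories I. *Journal of Pure and Applied Algebra* 49, 1987.
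- **[C+25]** T. Carette, M. de Visme, V. Ducros, V. Lutfalla and E. Moutot. Complete compositional syntax for finite transducers on finite and bi-infinite words. arXiv:2502.06450, 2025.
- **[CCFŠ13]** T. Ceccherini-Silberstein, M. Coornaert, F. Fiorenzi and Z. Šunić. Cellular automata between sofic tree shifts. *Theoretical Computer Science* 506, 2013. arXiv:1212.5951.
- **[Con71]** J. H. Conway. *Regular Algebra and Finite Machines*. Chapman and Hall, 1971.
- **[CV58]** W. Craig and R. L. Vaught. Finite axiomatizability using additional predicates. *Journal of Symbolic Logic* 23(3), 1958.
- **[DR19]** A. Das and C. Riba. A functional (monadic) second-order theory of infinite trees. arXiv:1903.05878, 2019.
- **[GvG16]** S. Ghilardi and S. J. van Gool. Monadic second order logic as the model companion of temporal logic. *LICS*, 2016. arXiv:1605.01003.
- **[GPZ23]** T. Gu, R. Piedeleu and F. Zanasi. A complete diagrammatic calculus for Boolean satisfiability. *ENTICS* 1 (MFPS 2022), 2023. arXiv:2211.12629.
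- **[Koz94]** D. Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. *Information and Computation* 110(2), 1994.
- **[Kro91]** D. Krob. Complete systems of B-rational identities. *Theoretical Computer Science* 89(2), 1991.
- **[PZ23]** R. Piedeleu and F. Zanasi. A finite axiomatisation of finite-state automata using string diagrams. *Logical Methods in Computer Science* 19(1:13), 2023. arXiv:2211.16484.
- **[Rab69]** M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Transactions of the AMS* 141, 1969.
- **[Red64]** V. N. Redko. On defining relations for the algebra of regular events. *Ukrainskii Matematicheskii Zhurnal* 16, 1964.
- **[Tho97]** W. Thomas. Languages, automata, and logic. In *Handbook of Formal Languages*, vol. 3. Springer, 1997.
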